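\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,booktabs,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\def\CC{{\mathbb C}}
\def\RR{{\mathbb R}}
\def\QQ{{\mathbb Q}}
\def\XX{{\mathbb X}}
\def\kk{{\Bbbk}}
\def\ba{{\mathbf a}}
\def\bb{{\mathbf b}}
\def\mon{{\mathbf X}^{\mathbf a}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\HF}{HF}

\title{The real and rational Waring rank of almost all monomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine asymptotically the Waring rank of almost all monomials over the real and the rational numbers. As $n\to\infty$, all but a vanishing proportion of the monomials $X_0^{a_0}\cdots X_n^{a_n}$ ($a_i>0$) of a given degree have rational rank $(1+o(1))$ times their complex rank, uniformly in the degree. When the degree is much larger than $n^2$, the bound of Han and Moon exceeds this value by an unbounded factor. We also show that whenever $a_0<a_1\le\cdots\le a_n$, the real rank is at most $1+n(a_0+2)/(a_n+1)$ times the complex rank. Both results come from a method for gluing points on curves and other varieties to a grid.
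\end{abstract}

\noindent\textbf{MSC codes.} 14N07, 14P99, 14G05, 15A69

\tableofcontents

\section{Introduction}\label{intro}

The number of powers of linear forms needed to express a polynomial depends on the field of coefficients. We prove that for almost all monomials this dependence is asymptotically negligible.

Let $\kk$ be a subfield of $\CC$ and let $F\in\kk[X_0,\ldots,X_n]$ be a form of degree $D$. Its \emph{Waring rank} $\rank_\kk(F)$ is the least number of terms in an identity
\[
F=\sum_{i}\nu_iL_i^D
\]
in which the scalars $\nu_i$ and the coefficients of the linear forms $L_i$ belong to $\kk$. Clearly $\rank_\CC(F)\le\rank_\RR(F)\le\rank_\QQ(F)$ for a rational form $F$.

The subject goes back to Sylvester (see \cite{IK}), and most of what is known concerns $\kk=\CC$. The rank of a general complex form was found by Alexander and Hirschowitz \cite{AH}. For a monomial $\mon=X_0^{a_0}\cdots X_n^{a_n}$ with all $a_i>0$, Carlini, Catalisano and Geramita \cite{CCG} (see also \cite{BBT}) proved that
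\begin{equation}\label{ccg}
\rank_\CC(\mon)=\frac1{\min_i a_i+1}\prod_{i=0}^n(a_i+1).
\end{equation}

The standard decomposition attaining \eqref{ccg} uses roots of unity, and over smaller fields more terms are needed. The real rank of $X_0^{a_0}X_1^{a_1}$ is $a_0+a_1$ \cite{BCG}. In any number of variables, the real and complex ranks agree if and only if $\min_i a_i=1$ \cite[Theorem 3.5]{CKOV}. Improving a bound of \cite{CKOV}, Han and Moon \cite{HM} showed that
\begin{equation}\label{hm}
\rank_\RR(\mon)\le\rank_\QQ(\mon)\le\frac12\Big(\prod_{i=0}^n(a_i+1)-\prod_{i=0}^n(a_i-1)\Big).
\end{equation}
For most monomials of large degree in many variables, \eqref{ccg} and \eqref{hm} differ by an unbounded factor (Remark \ref{compare}). So they leave open even the order of magnitude of the real and rational ranks.

Our main result gives the asymptotic value of both.

\begin{theorem}\label{main}
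For every $\epsilon>0$ there is an $n_0$ with the following property. Let $n\ge n_0$ and $D\ge n+1$. Among the monomials $\mon=X_0^{a_0}\cdots X_n^{a_n}$ of degree $D$ with all $a_i>0$, a proportion at least $1-\epsilon$ satisfy
\[
\rank_\CC(\mon)\le\rank_\RR(\mon)\le\rank_\QQ(\mon)\le(1+\epsilon)\rank_\CC(\mon).
\]
\end{theorem}

Thus, for almost all monomials, formula \eqref{ccg} holds up to a factor $1+o(1)$ over every subfield of $\CC$. Over the reals the method also gives a simple explicit bound.

\begin{theorem}\label{real}
If $0<a_0<a_1\le\cdots\le a_n$, then
\[
\rank_\RR(\mon)\le\Big(1+\frac{n(a_0+2)}{a_n+1}\Big)\rank_\CC(\mon).
\]
\end{theorem}

In particular, one exponent much larger than $na_0$ suffices to make the two ranks asymptotically equal, however close the intermediate exponents are to $a_0$. An explicit bound over $\QQ$ is given in Corollary \ref{pairs}. We do not obtain an exact formula, and we do not improve \eqref{hm} when all exponents are equal (Remark \ref{limits}).

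Section \ref{prelim} restates the problem in terms of extracting a coefficient from point values, and records some facts on random monomials. The proofs are in Section \ref{proofs}. We start from apolar polynomials $G_i$ of the shape found in minimal complex decompositions \cite{BBT}. For $a_0\ge2$, a complete intersection of that shape never consists of distinct real points \cite{CKOV}. We therefore choose each $G_i$ to be a product of a factor with rational roots and a factor of degree only $a_0+2$. The zeros of the small factor move with an auxiliary variable, and we replace them by $\kk$-points of the variety that they sweep out. Direct interpolation on that variety would have to be done in degree $D$, which is too expensive. The key step, Proposition \ref{glue}, shows that only the exponents of the variables involved need to be counted. The paper ends with examples and comparisons.

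\section{Preliminaries and notations}\label{prelim}

Throughout, $\kk$ is $\QQ$ or $\RR$, and $s$ is a positive integer, which will be the least exponent of the monomial. We put
\[
m=s+2.
\]
For a sequence $\bb=(b_1,\ldots,b_r)$ of positive integers, let $|\bb|=\sum b_i$, and let $[w^\bb]f$ be the coefficient of $w_1^{b_1}\cdots w_r^{b_r}$ in $f$. Degree means total degree, and $[k]=\{1,\ldots,k\}$.

\begin{definition}
A finite set $\XX\subset\kk^r$ is a \emph{stencil} for $\bb$ if $[w^\bb]f=0$ for every $f\in\CC[w_1,\ldots,w_r]$ of degree at most $|\bb|+s$ that vanishes on $\XX$. We write $\rho_\kk(\bb)$ for the least size of a stencil, suppressing $s$ from the notation.
\end{definition}

By linear algebra, $\XX$ is a stencil if and only if there are weights $\nu_p$ such that
\begin{equation}\label{weights}
[w^\bb]f=\sum_{p\in\XX}\nu_pf(p)\qquad\text{whenever }\deg f\le|\bb|+s.
\end{equation}
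These are linear equations over $\kk$ in the $\nu_p$, so the weights can be taken in $\kk$. The following facts are standard. Part (1) is an affine form of one direction of the Apolarity Lemma \cite[Lemma 1.15]{IK}.

\begin{lemma}\label{basic}
We have
\begin{enumerate}
\item $\rank_\kk(X_0^sX_1^{b_1}\cdots X_r^{b_r})\le\rho_\kk(\bb)$.
\item The product of stencils for $\bb$ and $\bb'$ is a stencil for $(\bb,\bb')$. Hence $\rho_\kk(\bb,\bb')\le\rho_\kk(\bb)\rho_\kk(\bb')$.
\item Any $b+s+1$ elements of $\kk$ form a stencil for the single exponent $b$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By \eqref{weights} and the multinomial theorem, $\sum_p\nu_p(X_0+p_1X_1+\cdots+p_rX_r)^{|\bb|+s}$ is a nonzero multiple of the monomial.

(2) Apply the product of the two weighted sums to a monomial $w^\beta w'^{\beta'}$ of degree at most $|\bb|+|\bb'|+s$. If $|\beta|<|\bb|$, the first sum vanishes by \eqref{weights}, and if $|\beta'|<|\bb'|$, the second does. Otherwise $|\beta|\le|\bb|+s$ and $|\beta'|\le|\bb'|+s$, so \eqref{weights} applies to both sums. The result is therefore $1$ for $(\beta,\beta')=(\bb,\bb')$ and $0$ in all other cases.

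(3) A univariate polynomial of degree at most $b+s$ with $b+s+1$ roots is zero.
\end{proof}

For a subset $W$ of a complex affine space, let $\HF(W,\Delta)$ be the dimension of the space of functions on $W$ given by polynomials of degree at most $\Delta$. We say that $\XX\subset W$ \emph{determines $W$ in degree $\Delta$} if every such polynomial vanishing on $\XX$ vanishes on $W$.

\begin{lemma}\label{sample}
Every Zariski dense subset of $W$ contains a set of $\HF(W,\Delta)$ points that determines $W$ in degree $\Delta$.
\end{lemma}

\begin{proof}
The evaluations at the points of a dense subset span the dual of this space of functions. Choose a basis among them.
\end{proof}

For Theorem \ref{main} we also need the familiar fact that the parts of a random composition are approximately exponentially distributed. We include a proof of the version that we use.

\begin{lemma}\label{random}
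Let $(a_0,\ldots,a_n)$ be uniformly distributed among the sequences of positive integers with sum $D$. Put $\mu=D/(n+1)$, and let $x\ge0$ be an integer.
\begin{enumerate}
\item The probability that $\min_i a_i>x$ is at most $e^{-nx/\mu}$.
\item If $\mu\ge2$, the expected number of indices $i$ with $a_i\le x$ is at most $2nx/\mu$.
\item Fix $0\le u<u'$. As $n\to\infty$ and $\mu\to\infty$, the proportion of indices with $u\mu<a_i\le u'\mu$ tends in probability to $e^{-u}-e^{-u'}$.
\end{enumerate}
\end{lemma}

\begin{proof}
There are $\binom{D-1}{n}$ sequences. Let $x_0,\ldots,x_n\ge0$ be integers with sum $t$. Subtracting $x_i$ from $a_i$ shows that the probability that $a_i>x_i$ for all $i$ is
\[
\pi(t)=\prod_{j=1}^n\max\Big\{0,\,1-\frac t{D-j}\Big\}.
\]
Part (1) follows from $\pi((n+1)x)\le e^{-n(n+1)x/D}$. Part (2) follows from $1-\pi(x)\le nx/(D-n)\le2nx/D$.

For (3), take $x=\lfloor u\mu\rfloor$. Then $x/(D-j)=(u+o(1))/n$ uniformly in $j\le n$, so $\pi(x)\to e^{-u}$ and $\pi(2x)\to e^{-2u}$. Hence the proportion of indices with $a_i>u\mu$ has mean tending to $e^{-u}$ and variance tending to $0$. Apply Chebyshev's inequality for $u$ and for $u'$.
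\end{proof}

\section{Proof of the main results}\label{proofs}

\subsection{The polynomials $G_i$}\label{polys}

Let $\ba=(a_1,\ldots,a_k)$ with all $a_i>s$, and let $\bb=(b_1,\ldots,b_r)$. We work with variables $y=(y_1,\ldots,y_k)$ and $w=(w_1,\ldots,w_r)$. Our aim is to enlarge a stencil for $\bb$ to a stencil for $(\ba,\bb)$.

\begin{definition}\label{defG}
For $i\in[k]$, choose a set $A_i\subset\QQ$ with $e_i:=a_i+1-m\ge0$ elements, and a polynomial $\ell_i\in\QQ[w]$ of degree one. Put $p_i=\prod_{\eta\in A_i}(y_i-\eta)$, and write
\[
y_i^{a_i+1}=p_iq_i+R_i,\qquad \deg R_i<e_i.
\]
The quotient $q_i\in\QQ[y_i]$ is monic of degree $m$. Define
\[
B_i=q_i(y_i)-\ell_i(w),\qquad G_i=p_iB_i=y_i^{a_i+1}-(R_i+p_i\ell_i).
\]
For $f\in\CC[y,w]$, let $\lambda_if$ be the coefficient of $y_i^{a_i}$ in the remainder of $f$ on division by $G_i$, regarded as a monic polynomial in $y_i$.
\end{definition}

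The operator $\lambda_i$ is linear over the polynomials not involving $y_i$, and it sends each power of $y_i$ into $\QQ[w]$. Hence $\lambda_1,\ldots,\lambda_k$ commute.

\begin{lemma}\label{gap}
Let $f\in\CC[y,w]$.
\begin{enumerate}
\item $\deg\lambda_if\le\deg f-a_i$.
\item If $\deg f\le|\ba|+|\bb|+s$, then $[w^\bb]\,\lambda_1\cdots\lambda_kf=[y^\ba w^\bb]f$.
\end{enumerate}
\end{lemma}

\begin{proof}
The polynomial $R_i+p_i\ell_i$ has degree at most $e_i+1=a_i-s$. So each step of the division replaces a term by terms whose degree is smaller by at least $s+1$. Therefore $\lambda_i(y_i^j)$ is $0$ for $j<a_i$, is $1$ for $j=a_i$, and has degree at most $j-a_i-s-1$ for $j>a_i$. This proves (1).

For (2), consider a monomial $y^\alpha w^\beta$ of $f$. Its image is $0$ if some $\alpha_i<a_i$, and is $w^\beta$ if $\alpha=\ba$. In the remaining case the image has degree at most $|\alpha|+|\beta|-|\ba|-s-1<|\bb|$.
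\end{proof}

Call $\omega\in\CC^r$ \emph{regular} if each $G_i(y_i,\omega)$ has distinct roots, and call a point $(\eta,\omega)$ regular if $\omega$ is. Regularity fails only when some $\ell_i(\omega)$ lies in $q_i(A_i)$ or is a critical value of $q_i$. So it excludes finitely many values of each $\ell_i$.

After substituting a regular value $w=\omega$, Lagrange interpolation gives
\begin{equation}\label{split}
\lambda_if=\sum_{G_i(\eta,\omega)=0}\frac{f|_{y_i=\eta}}{(\partial G_i/\partial y_i)(\eta,\omega)}=\lambda_i'f+\lambda_i''f.
\end{equation}
Here $\lambda_i'$ collects the terms with $\eta\in A_i$, and $\lambda_i''$ collects those with $B_i(\eta,\omega)=0$. The first equality is the residue formula underlying the coefficient version of the Combinatorial Nullstellensatz \cite{Al,La,Ka}.

\subsection{Gluing varieties to a grid}\label{gluing}

For $S\subseteq[k]$, let $\CC^S\times\CC^r$ have coordinates $(y_i)_{i\in S}$ and $w$, and put
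\[
\Delta_S=|\bb|+s+\sum_{i\in S}a_i.
\]
The point of the next proposition is that $\Delta_S$ does not involve the exponents $a_j$ with $j\notin S$. Its proof is an inclusion--exclusion over products of univariate operators, a device also used for sparse grids \cite{Sm}.

\begin{proposition}\label{glue}
For each $S\subseteq[k]$, let $W_S\subset\CC^S\times\CC^r$, and let $\XX_S\subset W_S$ be a finite set of regular $\kk$-points. Assume the following.
\begin{enumerate}
\item[(a)] $\XX_S$ determines $W_S$ in degree $\Delta_S$.
\item[(b)] Let $S\subsetneq T$ and $((\eta_i)_{i\in S},\omega)\in\XX_S$. If $\eta_j\in\CC$ satisfies $B_j(\eta_j,\omega)=0$ for each $j\in T\setminus S$, then $((\eta_i)_{i\in T},\omega)\in W_T$.
\item[(c)] $\XX_\emptyset$ is a stencil for $\bb$.
\end{enumerate}
Then the following subset of $\kk^k\times\kk^r$ is a stencil for $(\ba,\bb)$:
\[
\XX=\bigcup_{S\subseteq[k]}\Big(\XX_S\times\prod_{j\notin S}A_j\Big).
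\]
\end{proposition}

\begin{proof}
Let $f$ have degree at most $|\ba|+|\bb|+s$ and vanish on $\XX$. Put $f_S=(\prod_{j\notin S}\lambda_j)f$. This is a polynomial on $\CC^S\times\CC^r$, of degree at most $\Delta_S$ by Lemma \ref{gap}(1). We show by descending induction on $|S|$ that $f_S$ vanishes on $W_S$.

Fix $\xi=((\eta_i)_{i\in S},\omega)\in\XX_S$ and use \eqref{split} at $w=\omega$. The value of $(\prod_{j\notin S}\lambda_j')f$ at $\xi$ is a linear combination of values of $f$ on $\{\xi\}\times\prod_{j\notin S}A_j\subset\XX$. So it is zero. Expanding $\lambda_j'=\lambda_j-\lambda_j''$, we obtain
\[
0=f_S(\xi)+\sum_{T\supsetneq S}(-1)^{|T\setminus S|}\Big(\Big(\prod_{j\in T\setminus S}\lambda_j''\Big)f_T\Big)(\xi).
\]
For $S=[k]$ the sum is empty. In general, by (b), the term indexed by $T$ is a linear combination of values of $f_T$ on $W_T$, and these vanish by induction. Hence $f_S(\xi)=0$. Now (a) shows that $f_S$ vanishes on $W_S$, which completes the induction.

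In particular, $f_\emptyset$ has degree at most $|\bb|+s$ and vanishes on $\XX_\emptyset$. By Lemma \ref{gap}(2) and (c), we get $[y^\ba w^\bb]f=[w^\bb]f_\emptyset=0$.
\end{proof}

\begin{remark}\label{span}
If $B_i$ vanishes on $W_S$, then $y_i^m$ agrees on $W_S$ with a polynomial of degree less than $m$. Thus $\HF(W_S,\Delta)$ is at most the number of monomials of degree at most $\Delta$ in which every such $y_i$ has exponent less than $m$.
\end{remark}

We first apply Proposition \ref{glue} with a single auxiliary variable.

\begin{proposition}\label{one}
Let $a_1,\ldots,a_k>s$ and $c\ge1$. Suppose that $\kk=\RR$, or that $\kk=\QQ$ and $k\le1$. Then
\begin{equation}\label{onebound}
\frac{\rho_\kk(a_1,\ldots,a_k,c)}{\prod_{i=1}^k(a_i+1)}
\le c+s+1+\sum_{i=1}^k\frac m{a_i+1}\Big(a_i-\frac{m-1}2\Big)
\le c+s+1+km.
\end{equation}
\end{proposition}

\begin{proof}
Take $r=1$, $w=z$, $\bb=(c)$ and $\ell_i=z+\kappa_i$. Choose $\kappa_i\in\QQ$ so that the sets $\Sigma_i$ of critical values of the polynomials $q_i-\kappa_i$ are pairwise disjoint. Let
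\[
W_S=\{B_i=0\text{ for all }i\in S\}\subset\CC^S\times\CC.
\]

We claim that $W_S$ is an irreducible curve. Over $U=\CC\setminus\bigcup_i\Sigma_i$, the projection to $z$ is an unramified covering. Its fiber is the product of the fibers of the graphs $W_{\{i\}}=\{z=q_i(y_i)-\kappa_i\}$ for $i\in S$. The group $\pi_1(U)$ is generated by loops each encircling one removed point. A loop around a point of $\Sigma_i$ acts trivially on all factors other than the $i$-th. Since $W_{\{i\}}$ is irreducible, the loops around $\Sigma_i$ generate a group that is transitive on the $i$-th factor. So $\pi_1(U)$ is transitive on the product, and the part of $W_S$ over $U$ is irreducible. That part is dense in $W_S$ by continuity of roots, which proves the claim.

For every large real $z$, each equation $q_i(y_i)=z+\kappa_i$ has a real solution, because $q_i$ is monic. Hence $W_S$ has infinitely many real points. If $|S|\le1$, it also has infinitely many rational points. Only finitely many points of $W_S$ fail to be regular, so in both cases the regular $\kk$-points are dense. Choose $\XX_S$ among them by Lemma \ref{sample}. Conditions (a) and (b) hold by construction. Condition (c) holds by Lemma \ref{basic}(3), as $W_\emptyset=\CC$.

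Since $a_i\ge m-1$, we have $\Delta_S\ge|S|(m-1)$, and Remark \ref{span} gives
\[
|\XX_S|\le\sum_{\beta\in\{0,\ldots,m-1\}^S}(\Delta_S+1-|\beta|)
=m^{|S|}\Big(c+s+1+\sum_{i\in S}\Big(a_i-\frac{m-1}2\Big)\Big).
\]
Multiply by $\prod_{j\notin S}e_j$ and sum over $S$. As $e_j+m=a_j+1$, this gives \eqref{onebound}.
\end{proof}

For $|S|\ge2$ these curves need not have enough rational points. We get around this with a second auxiliary variable, which lets us take every $W_S$ with $|S|\ge2$ to be an affine space. We measure the cost of a rational stencil by its \emph{excess}
\[
E(\bb)=\log\frac{\rho_\QQ(\bb)}{\prod_i(b_i+1)}.
\]
It does not depend on the order of the entries. By Lemma \ref{basic} and Proposition \ref{one},
\begin{equation}\label{excess}
E(\bb,\bb')\le E(\bb)+E(\bb'),\qquad E(c)\le\frac mc,\qquad E(a,c)\le\frac{2m}c\quad\text{for }a>s.
\end{equation}

\begin{proposition}\label{two}
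Suppose that $s<b\le a_i\le c$ for all $i\in[k]$. Then
\[
E(a_1,\ldots,a_k,b,c)\le\frac mb+\frac{(2k+1)m}c+\Big(\frac mb\Big)^2\Big(\frac{2(k+3)c}b\Big)^k.
\]
\end{proposition}

\begin{proof}
Take $w=(v,z)$, $\bb=(b,c)$ and $\ell_i=z+iv$ for $i=1,\ldots,k$. Choose $V\subset\QQ$ with $b+s+1$ elements. Then choose $Z\subset\QQ$ with $c+s+1$ elements so that every point of $V\times Z$ is regular. Define
\begin{align*}
W_\emptyset&=\XX_\emptyset=V\times Z,\\
W_{\{i\}}&=\{B_i=0,\ v\in V\},\\
W_S&=\{B_i=B_j=0\}\quad\text{if $|S|\ge2$ and $i<j$ are the two smallest elements of $S$.}
\end{align*}

The set $W_{\{i\}}$ is the union over $v\in V$ of the graphs $z=q_i(y_i)-iv$. Each graph has infinitely many regular rational points. For $|S|\ge2$, the equations $z+iv=q_i(y_i)$ and $z+jv=q_j(y_j)$ express $v$ and $z$ as rational linear combinations of $q_i(y_i)$ and $q_j(y_j)$. So the $y$-coordinates identify $W_S$ with $\CC^S$ over $\QQ$. As $W_S$ maps onto the $(v,z)$-plane, its regular points form a nonempty Zariski open subset. In every case the regular rational points are dense, and Lemma \ref{sample} gives sets $\XX_S$ satisfying (a).

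Condition (c) follows from Lemma \ref{basic}. Condition (b) is clear for $|T|=1$. If $|T|\ge2$, let $i$ be one of the two smallest elements of $T$. Either $i\in T\setminus S$, or $i\in S$ and at most one element of $S$ is smaller than $i$. In both cases $B_i$ vanishes at the point in question, so (b) holds.

It remains to count the points of $\XX$. Put $P=\prod_{i=1}^k(a_i+1)$. Counting on each graph separately gives $|\XX_{\{i\}}|\le|V|\,m(c+s+1+a_i+b)$. We have
\[
\prod_je_j+\sum_im\prod_{j\ne i}e_j\le P
\qquad\text{and}\qquad
(a_i+b)\prod_{j\ne i}e_j\le2P.
\]
So the sets with $|S|\le1$ contribute at most $(b+s+1)(c+s+1+2km)P$ points.

For $|S|\ge2$ there are $|S|+2$ coordinates, two of which can be given exponents less than $m$. Since $\Delta_S+1\le(k+3)c$, Remark \ref{span} gives $|\XX_S|\le m^2((k+3)c)^{|S|}$. As $e_j\le c$, these sets together contribute at most $2^km^2((k+3)c)^k$ points. Therefore
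\[
\frac{|\XX|}{(b+1)(c+1)P}\le\Big(1+\frac mb\Big)\Big(1+\frac{(2k+1)m}c\Big)+\Big(\frac mb\Big)^2\Big(\frac{2(k+3)c}b\Big)^k.
\]
Taking logarithms finishes the proof.
\end{proof}

Definition \ref{defG} requires $a_i>s$, but the least exponent of a monomial may be repeated. We treat the repetitions with a Kronecker substitution, that is, with points on a monomial curve.

\begin{lemma}\label{tie}
If $b\ge s$ and $c\ge1$, then $E(s,b,c)\le 2m/b+3b/c$.
\end{lemma}

\begin{proof}
Put $d=s+1$, and choose $N\equiv1\pmod{d+1}$ with $b+3\le N\le b+d+3$. Consider the substitution
\[
(y,v,z)=\big(u^{d+1},\,u^{d(N-d-1)},\,u^{dN}\big),
\]
whose three exponents lie between $1$ and $dN$. We claim that no other monomial of degree at most $b+c+2s$ has the same image as $y^sv^bz^c$.

Suppose that $y^{s+\gamma_1}v^{b+\gamma_2}z^{c+\gamma_3}$ has the same image and degree at most $b+c+2s$. Then $\gamma_1+\gamma_2+\gamma_3\le d-1$ and
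\[
(d+1)\gamma_1+d(N-d-1)\gamma_2+dN\gamma_3=0.
\]
Hence $\gamma_1=di$ for an integer $i$, and $i\ge0$ because $\gamma_1\ge-s$. The equation becomes $(d+1)(i-\gamma_2)+N(\gamma_2+\gamma_3)=0$. Since $N$ and $d+1$ are coprime, there is an integer $j$ with
\[
\gamma_2+\gamma_3=-(d+1)j,\qquad\gamma_2=i-Nj.
\]
The degree condition reads $di\le(d+1)j+d-1$, which excludes $j<0$. If $j\ge1$, it gives $i\le2j$, so $\gamma_2\le-(N-2)j<-b$, which is impossible. Thus $j=0$, then $i=0$, and $\gamma=0$. This proves the claim.

Consequently, if $\deg f\le b+c+2s$, then $[y^sv^bz^c]f$ is a coefficient of the image of $f$. That image has degree at most $dN(b+c+2s)$ in $u$. So any $dN(b+c+2s)+1$ rational values of $u$ give a stencil, and
\[
\frac{\rho_\QQ(s,b,c)}{(s+1)(b+1)(c+1)}\le\frac{b+s+4}{b+1}\cdot\frac{b+c+2s+1}{c+1}
\le\Big(1+\frac{2m}b\Big)\Big(1+\frac{3b}c\Big).\qedhere
\]
\end{proof}

\subsection{Proofs of the theorems}\label{theorems}

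\begin{proof}[Proof of Theorem \ref{real}]
Apply Lemma \ref{basic}(1) and Proposition \ref{one} with $s=a_0$, $k=n-1$ and $c=a_n$. This gives
\[
\rank_\RR(\mon)\le\big(a_n+1+n(a_0+2)\big)\prod_{i=1}^{n-1}(a_i+1).
\]
Now divide by \eqref{ccg}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We may assume that $\epsilon<1$. Choose constants $M,K\ge1$, $\delta>0$ and an integer $k\ge1/\delta$, in this order and depending only on $\epsilon$, such that
\begin{equation}\label{constants}
e^{-M}+\frac4M<\frac\epsilon2,\qquad
\frac{3M^2+8M}K<\frac{\log(1+\epsilon)}3,\qquad
\delta=\frac{e^{-K}}8,\qquad
\frac{4M}{k\delta}<\frac{\log(1+\epsilon)}3.
\end{equation}
Choose the monomial at random. Let $s$ be its least exponent and $\mu=D/(n+1)$.

Suppose first that $\mu\le n/M$. By Lemma \ref{random}(1), $s=1$ with probability at least $1-e^{-M}$. In that case \eqref{ccg} and \eqref{hm} coincide, so the three ranks are equal. From now on let $\mu>n/M$. Then $\mu\to\infty$ as $n\to\infty$, and all error terms below are uniform in $D$.

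\medskip
\noindent\textsc{Step 1 [The exponents of a typical monomial].}
Let $x=\lceil M\mu/n\rceil$, so that $x\le2M\mu/n$. By Lemma \ref{random}(1), we have $s\le x$ except with probability at most $e^{-M}$. By Lemma \ref{random}(2) and Markov's inequality, at most $M^2$ exponents are $\le x$, except with probability at most $4/M$. Note also that $1-e^{-\delta}<\delta$ and $e^{-K}-e^{-K-1}>4\delta$. Using Lemma \ref{random}(3), we conclude that for large $n$ the following all hold with probability at least $1-\epsilon$:
\begin{enumerate}
\item[(i)] $m=s+2\le4M\mu/n<\delta\mu$, and at most $M^2$ exponents equal $s$;
\item[(ii)] at most $\delta n$ exponents are $\le\delta\mu$;
\item[(iii)] at least $M^2$ exponents lie in $(\delta\mu,\mu]$;
\item[(iv)] at least $4\delta n$ exponents lie in $(K\mu,(K+1)\mu]$.
\end{enumerate}
Fix such a monomial, and relabel its variables so that $a_0=s$. We call the exponents in (iv) \emph{reserves}.

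\medskip
\noindent\textsc{Step 2 [Partition into blocks].}
We divide the list $a_1,\ldots,a_n$ into disjoint blocks and bound the excess of each.
\begin{enumerate}
\item Group each exponent equal to $s$ with one exponent from (iii) and one reserve. By Lemma \ref{tie} and (i), such a block has excess at most
\[
\frac{2m}{\delta\mu}+\frac3K=\frac3K+O(n^{-1}).
\]
There are at most $M^2$ of these blocks.
\item Group each exponent in $(s,\delta\mu]$ with one reserve. By \eqref{excess}, such a block has excess at most $2m/(K\mu)$.
\item Divide the unused exponents in $(\delta\mu,K\mu]$ into groups of $k+1$, leaving at most $k$ over, and add one reserve to each group. Apply Proposition \ref{two}, with $b$ the least exponent of the group and $c$ the reserve. Here $m/b\le4M/(\delta n)$ and $c/b\le(K+1)/\delta$. So the excess of the block is at most
\[
\frac{4M}{\delta n}+\frac{(2k+1)m}{K\mu}+O(n^{-2}).
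\]
There are at most $n/k$ of these blocks.
\item Make every remaining exponent a block of its own. The at most $k$ exponents left over in (3) have total excess $O(n^{-1})$. Each of the others exceeds $K\mu$, and so has excess at most $m/(K\mu)$.
\end{enumerate}
The first three steps use at most $M^2+\delta n+n/k$ reserves. This is at most $4\delta n$ for large $n$, so the partition exists by (iv).

\medskip
\noindent\textsc{Step 3 [Adding the excesses].}
In each block, the coefficient of $m/(K\mu)$ is at most twice the size of the block. These terms therefore add up to at most $2nm/(K\mu)\le8M/K$. By \eqref{excess} and \eqref{constants},
\[
E(a_1,\ldots,a_n)\le\frac{3M^2+8M}K+\frac{4M}{k\delta}+O(n^{-1})<\log(1+\epsilon)
\]
for large $n$. Finally, Lemma \ref{basic}(1) and \eqref{ccg} give
\[
\rank_\QQ(\mon)\le\rho_\QQ(a_1,\ldots,a_n)\le(1+\epsilon)\prod_{i=1}^n(a_i+1)=(1+\epsilon)\rank_\CC(\mon).\qedhere
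\]
\end{proof}

\subsection{Remarks and computations}\label{remarks}

\begin{remark}\label{compare}
Let $n\to\infty$ and $D/n^2\to\infty$, and choose $\mon$ at random as in Lemma \ref{random}. Put $s=\min_ia_i$ and $\sigma=\sum_i1/(a_i+1)$. The bound \eqref{hm} divided by \eqref{ccg} equals
\[
\frac{s+1}2\Big(1-\prod_{i=0}^n\Big(1-\frac2{a_i+1}\Big)\Big)
\ge\frac{s+1}2\big(1-e^{-2\sigma}\big)\ge\frac14\min\{s,\,2s\sigma\}.
\]
By Lemma \ref{random}(2), for any $\eta>0$ we have $s>\eta\mu/n$ with probability at least $1-2\eta$. By Lemma \ref{random}(3) and the divergence of $\int_0^1e^{-u}\,du/u$, we have $\sigma\mu/n\to\infty$ in probability. As $\mu/n\to\infty$, both $s$ and $s\sigma$ tend to infinity in probability.

So in this range, Theorem \ref{main} shows that \eqref{hm} exceeds the true real and rational ranks of almost all monomials by an unbounded factor. Moreover, almost all of these monomials have $s\ge2$. Their real rank is then strictly larger than their complex rank \cite[Theorem 3.5]{CKOV}, so the factor $1+\epsilon$ cannot be replaced by $1$.
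\end{remark}

Blocks of size two already give an explicit bound over the rationals.

\begin{corollary}\label{pairs}
If $0<a_0<a_1\le\cdots\le a_n$, then
\[
\rank_\QQ(\mon)\le\rank_\CC(\mon)\prod_{n/2<i\le n}\Big(1+\frac{2a_0+2}{a_i+1}\Big).
\]
\end{corollary}

\begin{proof}
Pair $a_j$ with $a_{n+1-j}$ for $1\le j\le n/2$, leaving the middle exponent alone if $n$ is odd. Apply Proposition \ref{one} to each block, with $c$ its largest exponent. Then use Lemma \ref{basic} and \eqref{ccg}.
\end{proof}

\begin{example}
Consider $X_0^2X_1^5X_2^c$ with $c\ge5$, so that $s=2$ and $m=4$. Take $A_1=\{1,-1\}$ and $\ell_1=z$. Then
\[
G_1=(y^2-1)(y^4+y^2+1-z)=y^6-1-z(y^2-1).
\]
The stencil consists of $c+3$ rational points on each of the lines $y=\pm1$, with the same $z$-coordinates on both, together with $4c+26$ rational points on the curve $z=y^4+y^2+1$. Hence
\[
6c+6\le\rank_\QQ(X_0^2X_1^5X_2^c)\le6c+32,
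\]
whereas \eqref{hm} gives $7c+11$. Table \ref{tab} lists some further values.
\end{example}

\begin{table}[htb]
\centering
\begin{tabular}{lrrr}
\toprule
exponents & $(2,5,50)$ & $(5,6,6,100)$ & $(8,9,9,9,9,999)$\\
\midrule
Han--Moon bound \eqref{hm} & 361 & 9897 & 30692672\\
first bound in \eqref{onebound} & 332 & 5488 & 10260000\\
complex rank \eqref{ccg} & 306 & 4949 & 10000000\\
\bottomrule
\end{tabular}
\caption{Two upper bounds and a lower bound for the real rank.}\label{tab}
\end{table}

\begin{remark}\label{limits}
Our estimates approach the complex rank only in the presence of exponents much larger than $n\min_ia_i$. The proof of Theorem \ref{main} uses the fact that a random monomial either has an exponent equal to $1$ or has many such exponents, and the resulting $n_0$ is very large. For $(X_0\cdots X_n)^a$ the method gives no improvement on \eqref{hm}. In particular, it does not decide whether $\rank_\QQ/\rank_\CC$ is bounded on the set of all monomials.
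\end{remark}

\end{document}
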